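# Many Sparse Cuts via Correlated Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract**

Louis, Raghavendra, Tetali and Vempala proved that every edge-weighted graph contains $ck$ disjoint vertex sets, each of expansion at most $C\sqrt{\lambda_k \log k}$, and that such sets can be found in polynomial time. Here $\lambda_k$ is the $k^{th}$ smallest eigenvalue of the normalized Laplacian, and $c, C>0$ are absolute constants. We give a short, self-contained proof. We center a Gaussian at each point of a rescaled spectral embedding, partition the vertices by correlated sampling from these Gaussians, and sweep each part. The analysis consists of two expectations and one use of Markov's inequality. It needs no dimension reduction, Hermite expansion, estimate on Gaussian maxima, or orthogonal separator. At no extra cost, it gives more than $(1-\varepsilon)k$ sets of expansion $\mathcal{O}(\varepsilon^{-1}\sqrt{\lambda_k\log(k/\varepsilon)})$.

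# 1 Introduction

Let $G=(V,E)$ be a graph with edge weights $w_{ij}>0$ and positive weighted degrees $d_i$. For $S\subset V$, write $w(S)=\sum_{i\in S}d_i$, and let $w(S,\bar S)$ be the weight of the edges leaving $S$. The expansion of $S$ is

$$\phi_G(S)\stackrel{\text{def}}{=}\frac{w(S,\bar S)}{\min\{w(S),w(\bar S)\}}.$$

(Counting the edges inside $S$ once rather than twice in $w(S)$ changes $\phi_G$ by at most a factor of 2.)

Let $0=\lambda_1\leqslant\dots\leqslant\lambda_n$ be the eigenvalues of the normalized Laplacian. Cheeger's inequality [Alo86, AM85] provides one cut of expansion $\mathcal{O}(\sqrt{\lambda_2})$. Louis, Raghavendra, Tetali and Vempala showed that $\lambda_k$ provides many.

**Theorem 1.1** ([LRTV12, Theorem 1.3 of the arXiv version])**.** *There are absolute constants $c,C>0$ with the following property. For every $G$ and $k\leqslant |V|$, one can find in randomized polynomial time $ck$ disjoint vertex sets, each of expansion at most $C\sqrt{\lambda_k\log k}$.*

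The bound is tight up to the constant $C$ [LRTV12, LOT14]. Our purpose is to give a simpler proof. We prove the following explicit form.

**Theorem 1.2.** *Let $2\leqslant k\leqslant |V|$ and $0<\varepsilon\leqslant 1/2$. There are $m>(1-\varepsilon)k$ disjoint nonempty sets $S_1,\dots,S_m\subset V$ with*

$$\max_l\ \phi_G(S_l)\leqslant \frac{40}{\varepsilon}\sqrt{\lambda_k\log(4k/\varepsilon)}.$$

*A randomized algorithm finds them in expected time polynomial in $|V|$ and $1/\varepsilon$.*

Taking $\varepsilon=1/2$ and using $\log(8k)\leqslant 4\log k$ gives Theorem 1.1 with $c=1/2$ and $C=160$. (For $k=1$ we have $ck<1$, and there is nothing to prove.) The lightest of the sets gives the small-set expansion bound of [LRTV12].

**Corollary 1.3.** *For $2\leqslant k\leqslant|V|$, some nonempty set $S$ has $w(S)\leqslant 2w(V)/k$ and $\phi_G(S)\leqslant 160\sqrt{\lambda_k\log k}$.*

## 1.1 Related work

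The earlier proofs we know all split the spectral embedding at random and then apply a Cheeger sweep to each piece. So does ours. The difficulty is to keep the pieces small while losing only $\sqrt{\log k}$ on the edges.

- Louis et al. [LRTV12] assign each vertex to the best of $k$ Gaussian directions. Their analysis uses moments of Gaussian maxima, a stability estimate for the maximizing index quoted from work on unique games, and a variance bound proved by Hermite expansion.
- Lee, Oveis Gharan and Trevisan [LOT14] independently obtained $(1-\varepsilon)k$ sets, with leading constant of order $\varepsilon^{-3}$. They project to $\mathcal{O}(\log k)$ dimensions, show that the embedding stays spread out, and apply the ball partition of Charikar et al. [CCG+98].
- Louis and Makarychev [LM14] sample orthogonal separators, discard those that are too heavy, and make the rest disjoint.
- Li [Li26] recently obtained exactly $k$ sets of expansion $\mathcal{O}(\sqrt{\lambda_k\log(k+1)})$. This is a stronger existence statement than Theorem 1.2, and we do not reprove it. Its geometric step combines a Gaussian projection, a chi-square tail bound, a ball partition and the removal of bad cells. Li also reports an $\mathcal{O}(\sqrt{\lambda_k}\log^{3/2}k)$ bound for $k$ sets from a book manuscript of Lau, which we have not seen.

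We make two simplifications. First, we partition in the original dimension, in a single step, and the probability that two vertices share a part has an exact one-dimensional formula. Second, we never bound the mass of an individual part, so no part has to be merged or discarded for its size. The inequality $2x-x^2\leqslant1$ counts the good parts directly.

Several ingredients are borrowed. The sampling rule is the correlated sampling of Broder [Bro97], Kleinberg and Tardos [KT02] and Holenstein [Hol07], which Barak et al. [BHH+08] used to round semidefinite programs for unique games. Applied to Gaussians, it is a smooth version of the ball partitions in [CCG+98, AI06]. Controlling sizes through a second moment and a pairwise bound of the form $\langle\tilde u_i,\tilde u_j\rangle^2+\mathcal{O}(1/k)$ is an idea of [LRTV12]. A related sum over the pairs in a cell appears in [Li26]. The quantities $\mu$ and $\nu$ below are those of [LM14], and the sweep and the Cauchy–Schwarz step are standard.

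## 1.2 Notation

We take $V=[n]$, and logarithms are natural. A sum over $i\sim j$ counts each edge once. Let $A$ be the weighted adjacency matrix and $D$ the diagonal matrix of degrees. Choose orthonormal eigenvectors $v_1,\dots,v_k$ of $\mathcal{L}=D^{-1/2}(D-A)D^{-1/2}$ for $\lambda_1,\dots,\lambda_k$, with $v_1$ proportional to $D^{1/2}\mathbf 1$. Put

$$u_i=\frac{(v_1(i),\dots,v_k(i))}{\sqrt{d_i}},\qquad \tilde u_i=\frac{u_i}{\|u_i\|}.$$

The choice of $v_1$ ensures that $u_i\neq0$. For a partition $\mathcal P$ of $V$, the part containing $i$ is $\mathcal P(i)$. Throughout,

$$L=\log(4k/\varepsilon),\qquad t=\sqrt{8L},\qquad \theta=\frac{40}{\varepsilon}\sqrt{\lambda_kL}.$$

Note that $t\geqslant4$. If $\lambda_k=0$, then $G$ has at least $k$ connected components, and these prove Theorem 1.2. We therefore assume $\theta>0$. As in [LRTV12], running times treat real arithmetic, eigenvector computation and Gaussian sampling as available in polynomial time.

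## 1.3 Organization

Section 2 states the algorithm. Section 3.1 reduces its analysis to three lemmas, Section 3.2 gives the two facts they rest on, and Section 3.3 completes the proof.

# 2 Algorithm

> **Input:** a graph $G$ and parameters $k,\varepsilon$.
>
> 1. **Spectral embedding.** Compute $u_1,\dots,u_n$. Let $p_i$ be the density of the Gaussian $\mathcal N(t\tilde u_i,I_k)$, and let $p=\sum_i p_i$.
> 2. **Correlated sampling.** Build a partition $\mathcal P$ by repeating the following until every vertex is assigned. Draw $x$ from the mixture $p/n$, and draw $y$ uniformly from $(0,p(x))$. The unassigned vertices $i$ with $y<p_i(x)$, if there are any, form a new part.
> 3. **Sweep.** For each part $P$, examine the nonempty sets $S=\{i\in P:\|u_i\|^2>\tau\}$, $\tau\geqslant0$. Keep one with $w(S,\bar S)\leqslant\theta\, w(S)$, if there is one. If at most $(1-\varepsilon)k$ sets are kept in all, start again from Step 2.
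> 4. **Output.** Return the kept sets. If one of them has weight above $w(V)/2$, first replace it by the complement of the union of the others.

Figure 1: Sparse cuts by correlated sampling

# 3 Analysis

## 3.1 Outline

For a nonempty $P\subseteq V$, let $h_P(i)=\|u_i\|^2$ if $i\in P$, and $h_P(i)=0$ otherwise. Define the *mass* and the *boundary cost* of $P$ by

$$\mu(P)=\sum_i d_i\,h_P(i),\qquad \nu(P)=\sum_{i\sim j}w_{ij}\,|h_P(i)-h_P(j)|.$$

Call $P$ *good* if $\nu(P)\leqslant\theta\,\mu(P)$.

**Lemma 3.1.** *Step 3 keeps a subset of every good part.*

The masses of the parts add up to $k$. We show that on average their squares add up to little more than $k$, and that the total boundary cost is small.

**Lemma 3.2.** $\quad\mathbb E\left[\sum_{P\in\mathcal P}\mu(P)^2\right]\leqslant(1+\varepsilon/4)\,k.$

**Lemma 3.3.** $\quad\mathbb E\left[\sum_{P\in\mathcal P}\nu(P)\right]\leqslant 5k\sqrt{\lambda_kL}=\varepsilon\theta k/8.$

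By Lemma 3.3, most of the mass lies in good parts. By Lemma 3.2, it cannot be concentrated in many fewer than $k$ of them.

## 3.2 Preliminaries

**Lemma 3.4** (Spectral embedding)**.**

$$\sum_i d_i\|u_i\|^2=k,\qquad \sum_{i,j}d_id_j\langle u_i,u_j\rangle^2=k,\qquad \sum_{i\sim j}w_{ij}\|u_i-u_j\|^2\leqslant k\lambda_k.$$

*Proof.* Orthonormality of $v_1,\dots,v_k$ says that $\sum_i d_iu_iu_i^T=I_k$. The first sum is the trace of this matrix, and the second is the trace of its square. The third equals $\sum_{l\leqslant k}v_l^T\mathcal Lv_l=\lambda_1+\dots+\lambda_k$. □

**Lemma 3.5** (Correlated sampling)**.** *Let $i,j\in V$ and $\Delta=t\|\tilde u_i-\tilde u_j\|$. The partition built in Step 2 satisfies*

$$\mathbb P[\mathcal P(i)\neq\mathcal P(j)]\leqslant\Delta,\qquad \mathbb P[\mathcal P(i)=\mathcal P(j)]\leqslant e^{-\Delta^2/8}.$$

*Proof.* The points $(x,y)$ are independent and uniform in the region $\{0<y<p(x)\}$, which has volume $n$. This region contains each of the sets $B_i=\{0<y<p_i(x)\}$, which have volume 1. Vertex $i$ is assigned by the first point to land in $B_i$.

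The first point to land in $B_i\cup B_j$ is uniform in that set, and $\mathcal P(i)=\mathcal P(j)$ exactly when it lies in $B_i\cap B_j$. Hence

$$\mathbb P[\mathcal P(i)=\mathcal P(j)]=\frac{q}{2-q},\qquad\text{where } q=\operatorname{vol}(B_i\cap B_j)=\int\min\{p_i,p_j\}.$$

The two centers are at distance $\Delta$. On each side of the hyperplane bisecting them, the smaller density is the one with the farther center. So $q=\mathbb P[|Z|\geqslant\Delta/2]$ for a standard normal variable $Z$. Its density $\gamma$ satisfies $\gamma(a+s)\leqslant e^{-a^2/2}\gamma(s)$ for $a,s\geqslant0$, and $\gamma\leqslant1/2$. These give $q\leqslant e^{-\Delta^2/8}$ and $1-q\leqslant\Delta/2$ respectively. Finally, $\frac{q}{2-q}\leqslant q$ and $1-\frac{q}{2-q}\leqslant2(1-q)$. □

## 3.3 Main Proof

**The Sweep**

*Proof of Lemma 3.1.* The sets examined in $P$ are $S_\tau=\{i:h_P(i)>\tau\}$ for $0\leqslant\tau<M=\max_i h_P(i)$. We have

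$$\int_0^M w(S_\tau,\bar S_\tau)\,d\tau=\nu(P)\leqslant\theta\,\mu(P)=\int_0^M\theta\, w(S_\tau)\,d\tau,$$

so $w(S_\tau,\bar S_\tau)\leqslant\theta\, w(S_\tau)$ for some such $\tau$. □

**Second Moment of the Masses**

*Proof of Lemma 3.2.* Fix $i,j$ and let $\rho=\langle\tilde u_i,\tilde u_j\rangle$. Then $\|\tilde u_i-\tilde u_j\|^2=2-2\rho\geqslant1-\rho^2$. By Lemma 3.5 and the convexity of $s\mapsto e^{-L(1-s)}$ on $[0,1]$,

$$\mathbb P[\mathcal P(i)=\mathcal P(j)]\leqslant e^{-L(1-\rho^2)}\leqslant\rho^2+e^{-L}.$$

Multiply by $d_i\|u_i\|^2\,d_j\|u_j\|^2$ and sum over all $i,j$. By Lemma 3.4,

$$\mathbb E\Big[\sum_P\mu(P)^2\Big]\leqslant\sum_{i,j}d_id_j\langle u_i,u_j\rangle^2+e^{-L}k^2=k+\frac{\varepsilon k}{4}.\qquad\square$$

**Expectation of the Boundary Cost**

*Proof of Lemma 3.3.* Fix an edge $ij$, and let $a=\|u_i\|$ and $b=\|u_j\|$. The sum $\sum_P|h_P(i)-h_P(j)|$ equals $|a^2-b^2|$ if $i$ and $j$ share a part. Otherwise it equals $a^2+b^2\leqslant|a^2-b^2|+2ab$. By Lemma 3.5, its expectation is at most

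$$|a^2-b^2|+2ab\,t\|\tilde u_i-\tilde u_j\|\leqslant(a+b)\left(|a-b|+t\sqrt{ab}\,\|\tilde u_i-\tilde u_j\|\right)\leqslant(1+t)(a+b)\|u_i-u_j\|.$$

The first step uses $2\sqrt{ab}\leqslant a+b$. The second uses the identity $\|u_i-u_j\|^2=(a-b)^2+ab\|\tilde u_i-\tilde u_j\|^2$.

Now sum over the edges, using Cauchy–Schwarz, $(a+b)^2\leqslant2a^2+2b^2$ and Lemma 3.4:

$$\mathbb E\Big[\sum_P\nu(P)\Big]\leqslant(1+t)\sqrt{2\sum_i d_i\|u_i\|^2}\,\sqrt{\sum_{i\sim j}w_{ij}\|u_i-u_j\|^2}\leqslant(1+t)\,k\sqrt{2\lambda_k}.$$

Since $1+t\leqslant\frac54t=\frac54\sqrt{8L}$, this is at most $5k\sqrt{\lambda_kL}$. □

**Putting It Together**

*Proof of Theorem 1.2.* Every part $P$ satisfies

$$\mathbb I[P\text{ is good}]\ \geqslant\ 2\mu(P)-\mu(P)^2-\frac{2\nu(P)}{\theta}.$$

Indeed, the right side is always at most 1, and it is negative when $\nu(P)>\theta\mu(P)$. Summing over the parts and using $\sum_P\mu(P)=k$, we get

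$$\#\{\text{good parts}\}\geqslant 2k-X,\qquad\text{where } X=\sum_P\Big(\mu(P)^2+\frac{2\nu(P)}{\theta}\Big)\geqslant0.$$

Lemmas 3.2 and 3.3 give $\mathbb E[X]\leqslant(1+\varepsilon/2)k$. By Markov's inequality, $X<(1+\varepsilon)k$ with probability at least $1-\frac{1+\varepsilon/2}{1+\varepsilon}\geqslant\varepsilon/3$. In that event, Lemma 3.1 shows that Step 3 keeps $m>(1-\varepsilon)k$ disjoint nonempty sets, each with $w(S,\bar S)\leqslant\theta\, w(S)$. In particular, $m\geqslant2$.

Each kept set of weight at most $w(V)/2$ has $\phi_G(S)\leqslant\theta$. If one set is heavier, let $T$ be the union of the others. Then $0<w(T)<w(V)/2$, and adding their inequalities gives $w(T,\bar T)\leqslant\theta\, w(T)$. So the replacement $\bar T$ in Step 4 also has expansion at most $\theta$, and the sets remain disjoint.

For the running time, each point drawn in Step 2 lands in $B_i$ with probability $1/n$. Step 2 therefore draws at most $n^2$ points in expectation. Step 3 examines at most $n$ distinct sets, and the expected number of attempts is at most $3/\varepsilon$. □
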